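\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathsf E}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Product Pitt inequalities with one arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
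\keywords{Pitt's inequality; Muckenhoupt's problem; Product weights; Frostman measures; Large spectrum}
\subjclass[2020]{Primary 42B10; Secondary 11B30, 28A78, 42A38}

\begin{abstract}
We characterize the measures $\mu$ for which the Fourier transform maps $L^p$ with a monotone product weight into $L^q(\mu)$, $1<p\le q<\infty$, with no monotonicity, symmetry or product structure required of $\mu$. For $q>p'$ one condition on rectangles is necessary and sufficient. On the Hausdorff--Young line $q=p'>2$ the same is true for every even monotone weight of one variable. There it is true for the weight $\prod_i|x_i|^{\beta_i}$ exactly when no partial sum of the numbers $p'\beta_i$ is an integer. For power weights the condition is insufficient in all remaining cases. By duality, on the real line one of the two monotonicity assumptions in the theorem of Heinig, Jurkat--Sampson and Muckenhoupt can be dropped unless $p=q=2$. The endpoint rests on a large spectrum estimate for Frostman measures, proved by additive combinatorics.
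\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}
This paper concerns the inequality
\begin{equation}\label{EQ:pitt}
 \|\widehat f\|_{L^q(\mu)}\le C\|wf\|_p,\qquad f\in L^1(\R^n),\quad 1<p\le q<\infty,
\end{equation}
in which $w$ is a product weight and $\mu$ is an arbitrary nonnegative Borel measure.
We take $\widehat f(\xi)=\int f(x)e^{ix\cdot\xi}dx$ and split $x=(x_1,\dots,x_d)$ into blocks $x_i\in\R^{n_i}$. Put $w_{\vec\beta}(x)=\prod_i|x_i|^{\beta_i}$ and $B_R=\{x:|x_i|\le R_i\text{ for all }i\}$.

Theorems~\ref{TH:open} and \ref{TH:line} show that \eqref{EQ:pitt} is equivalent to the rectangle condition
\begin{equation}\label{EQ:rect}
 \sup_{R\in(0,\infty)^d}\ \sup_{\xi\in\R^n}\
 \mu(\xi+B_{1/R})^{1/q}\Big(\int_{B_R}w^{-p'}\Big)^{1/p'}<\infty
\end{equation}
in each of the following cases, $w^{-p'}$ being locally integrable:
\begin{enumerate}[label=(\alph*)]
\item $q>p'$ and $w=\prod_iw_i(|x_i|)$ with non-decreasing factors;
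\item $q=p'>2$, $n=1$, and $w$ is even and non-decreasing in $|x|$;
\item $q=p'>2$ and $w=w_{\vec\beta}$, where $0<\beta_i<n_i/p'$ and
\begin{equation}\label{EQ:nonres}
 p'\sum_{i\in I}\beta_i\notin\Z\qquad\text{for every nonempty }I\subseteq\{1,\dots,d\}.
\end{equation}
\end{enumerate}
For power weights with $0<\beta_i<n_i/p'$ the list is complete. If $q<p'$, if $p=q=2$, or if $q=p'$ and \eqref{EQ:nonres} fails, then some measure satisfies \eqref{EQ:rect} but not \eqref{EQ:pitt} (Proposition~\ref{PROP:sharp}). For $q\le p'$, duality makes the spatial weight the arbitrary one (Corollary~\ref{COR:dual}). We do not characterize \eqref{EQ:pitt} when $q=p'$ and \eqref{EQ:nonres} fails; see Remark~\ref{REM:polar}.

Cases (b) and (c) come from a second result, Theorem~\ref{TH:spec}. In its simplest form it says that a probability measure on $\R^n$ with $\mu(B(\xi,\delta))\lesssim\delta^a$, where $0<a<n$ is not an integer, satisfies
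\begin{equation}\label{EQ:spec-intro}
 \int_{\{|\widehat\mu|>\epsilon\}}\frac{dx}{|x|^{n-a}}
 \lesssim\epsilon^{-2}\log^C\frac2\epsilon,\qquad 0<\epsilon<1.
\end{equation}
Plancherel's theorem gives the bound $\epsilon^{-2}$ on each dyadic annulus. The point of \eqref{EQ:spec-intro} is that summing over all annuli costs only a logarithm. As a consequence, $\mu*\mu$ has finite $a$-energy (Corollary~\ref{COR:frostman}).

Muckenhoupt \cite{Muc79} asked for a description of all pairs of weights in Pitt's inequality \cite{Pit37,Ste56}. When both weights are radial and monotone, the answer was found for $p\le q$ by Heinig, Jurkat and Sampson, and Muckenhoupt \cite{Hei84,JS84,Muc83}; see also \cite{BH03}. Saucedo and Tikhonov \cite{ST25} settled the case $q<p$. These proofs use rearrangements, which lose too much when a weight is not monotone. Necessary conditions for general weights, and sufficient conditions derived from restriction theorems, appear in \cite{DGT17}. Our starting point is the work of Tokmagambetov \cite{Tok26}, who proves Pitt inequalities for general monotone functions with product weights on both sides. Arbitrary measures have been treated on $H^1$ by Sledd and Stegenga \cite{SS81}, and for $p=2$, where \eqref{EQ:pitt} is a trace inequality. For $d=1$, $p=2<q$ and a power weight, case (a) is Adams' theorem \cite{Ada73}. For $p=q=2$ a stronger testing condition is needed \cite{KS86}.

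Case (a) is the elementary part of the paper; the main contribution is the line $q=p'$. There, the estimate at a single scale goes back to Strichartz \cite{Str90} and Lau \cite{Lau92}. For Ahlfors regular measures of non-integer dimension, the additive energy bounds of Dyatlov and Zahl \cite{DZ16} and Cladek and Tao \cite{CT21} give a power gain at every scale. Related gains for uniformly perfect measures are proved in \cite{RS20}, in the line of Hochman's inverse theorem \cite{Hoc14}. A measure that only satisfies \eqref{EQ:rect} has no such gain, since at any prescribed scale it can be an arithmetic progression. We show instead that one portion of the measure can behave in this way at only a few scales. To our knowledge, summability over scales was not known for such measures.

For $q>p'$, the proof uses that rectangles of different shapes have small intersections. For $q=p'$, each shape contributing to the large spectrum produces a set of cells with large additive energy. Sanders' theorem \cite{San12} compares this set with a progression of small rank. The number of points of such a progression in a box grows, piecewise, with integer exponents, whereas \eqref{EQ:rect} can be saturated for long only by growth with fractional exponents.
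We write $X\lesssim Y$ if $X\le CY$. Unless stated otherwise, $C$ depends only on the dimensions and the exponents.

\section{Product weights and the rectangle condition}\label{SEC:weights}
\subsection{Notation}
Let $n=n_1+\dots+n_d$. Vectors are ordered coordinatewise, and $\wedge,\vee$ denote the coordinatewise minimum and maximum. We write $\one=(1,\dots,1)$, $\chi_E$ for an indicator function and $\#A$ for cardinality. For a finite complex measure $\nu$, put $\widehat\nu(x)=\int e^{ix\cdot\xi}d\nu(\xi)$, and let $\|\nu\|$ be its total variation.

\begin{defi}
A \emph{monotone product weight} is a function $w(x)=\prod_iw_i(|x_i|)$ with non-decreasing $w_i:(0,\infty)\to(0,\infty)$, such that
\[
 \sigma(x):=w(x)^{-p'}=\prod_i\sigma_i(|x_i|)
\]
is locally integrable. We write $\sigma(E)=\int_E\sigma$. Let $\sC(\mu)$ be the least constant in \eqref{EQ:pitt}, and let $\sA(\mu)$ be the supremum in \eqref{EQ:rect}.
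\end{defi}

If $\sA(\mu)<\infty$, then $\mu$ is finite on bounded sets.

\begin{lemma}\label{LM:nec}
For every monotone product weight, $\sA(\mu)\lesssim\sC(\mu)$. If $\mu$ is finite on bounded sets, then $\sC(\mu)$ is the least constant in
\begin{equation}\label{EQ:dual}
 \|\widehat{g\mu}\|_{L^{p'}(\sigma)}\le C\|g\|_{L^{q'}(\mu)},
\end{equation}
where $g$ ranges over simple functions of bounded support.
\end{lemma}
\begin{proof}
Take $f(x)=\sigma(x)\chi_{B_{R/d}}(x)e^{-ix\cdot\xi}$. Then $\|wf\|_p^p=\sigma(B_{R/d})$, and $|\widehat f|\ge\cos(1)\,\sigma(B_{R/d})$ on $\xi+B_{1/R}$. Monotonicity gives $\sigma(B_{R/d})\ge d^{-n}\sigma(B_R)$, which proves the first claim. The second follows from $\int\widehat fg\,d\mu=\int f\,\widehat{g\mu}\,dx$ and duality.
\end{proof}

\subsection{Scale systems}
A \emph{scale system} consists of, for each block $i$, a finite interval $\cI_i\subset\Z$, a strictly increasing sequence $(R_{i,k})_{k\in\cI_i}$ of integer powers of $2$, and positive numbers $(S_{i,k})_{k\in\cI_i}$. The elements $j$ of $\cI=\prod_i\cI_i$ are called \emph{shapes}. Put
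\[
 B_j=\{x:|x_i|\le R_{i,j_i}\text{ for all }i\},\qquad S_j=\prod_iS_{i,j_i}.
\]
Let $\cQ_j$ be the partition of $\R^n$ into products of half-open dyadic cubes of sides $1/R_{i,j_i}$. Its members are the \emph{$j$-cells}, and we label them by $\Z^n$ in the natural way. If $m\le j$, every $j$-cell lies in one $m$-cell. A nonempty intersection of a $j$-cell and a $j'$-cell is a $(j\vee j')$-cell, and
\begin{equation}\label{EQ:modular}
 S_jS_{j'}=S_{j\wedge j'}S_{j\vee j'}.
\end{equation}

\begin{defi}
A scale system is \emph{lacunary} if $S_{i,k}$ and $R_{i,k}^{n_i}/S_{i,k}$ are non-decreasing in $k$, and both at least double when $k$ increases by $2$. It is a \emph{power system} with exponents $a_i\in(0,n_i)$ if $R_{i,k}=2^k$ and $S_{i,k}=c_i2^{a_ik}$. It is \emph{admissible} if either it is lacunary and $n=1$, or it is a power system with
\begin{equation}\label{EQ:nonres-a}
 \sum_{i\in I}a_i\notin\Z\qquad\text{for every nonempty }I\subseteq\{1,\dots,d\}.
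\end{equation}
\end{defi}

The next lemma adapts the usual discretization of quasi-concave functions; see \cite{GP03}.

\begin{lemma}\label{LM:reduce}
For every measurable $G\ge0$,
\begin{equation}\label{EQ:reduce}
 \int G\sigma\lesssim\sup\sum_{j\in\cI}\frac{S_j}{|B_j|}\int_{B_j}G,
\end{equation}
where the supremum is over lacunary systems with $S_j=\sigma(B_j)$. If $\sigma=\prod_i|x_i|^{a_i-n_i}$ with $0<a_i<n_i$, the same holds with power systems in place of lacunary ones.
\end{lemma}
\begin{proof}
For power weights, $\sigma\lesssim S_j/|B_j|$ on the set where $2^{j_i-1}<|x_i|\le2^{j_i}$ for all $i$. It remains to exhaust $\Z^d$ by finite boxes.

In the general case fix a block $i$ and an integer $T\ge1$. Put $\lambda_l=\sigma_i(2^{l-1})-\sigma_i(2^l)$ for $-T\le l<T$, and $\lambda_T=\sigma_i(2^{T-1})$. The function $\sigma_i^T=\sum_l\lambda_l\chi_{\{|x_i|\le2^l\}}$ is at most $\sigma_i(|x_i|/2)$ everywhere. It is at least $\sigma_i(|x_i|)$ for $2^{-T-1}<|x_i|\le2^T$. Let
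\[
 s(l)=\int_{|x_i|\le2^l}\sigma_i(|x_i|)\,dx_i,\qquad h(l)=2^{-n_il}s(l),\qquad \pi_l=\lambda_l/h(l).
\]
Then $s$ is non-decreasing, $h$ is non-increasing, and
\[
 \sum_{l'\le l}\lambda_{l'}2^{n_il'}\lesssim s(l),\qquad
 \sum_{l'\ge l}\lambda_{l'}=\sigma_i(2^{l-1})\lesssim h(l).
\]
Hence $\sum_{l\in J}\pi_l\lesssim1$ for every interval $J$ on which $s$ or $h$ varies by a factor at most $2$.

Put $l_0=-T$, and let $l_{k+1}$ be the least $l\le T$ with both $s(l)\ge2s(l_k)$ and $h(l)\le h(l_k)/2$, as long as such an $l$ exists. These points cut $[-T,T]\cap\Z$ into intervals $J_k$ with left endpoints $l_k$. On each $J_k$ one of the two inequalities fails throughout, so $\sum_{l\in J_k}\pi_l\lesssim1$. Choose $l(k)\in J_k$ at random with probabilities proportional to $\pi_l$, or arbitrarily if these all vanish. Then
\[
 \sigma_i^T\lesssim\mathbb E\sum_kh(l(k))\chi_{\{|x_i|\le2^{l(k)}\}}.
\]
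Since $l(k)<l_{k+1}<l_{k+2}\le l(k+2)$, the choices $R_{i,k}=2^{l(k)}$ and $S_{i,k}=s(l(k))$ are lacunary. Make them independently in the different blocks, multiply, integrate against $G$, and let $T\to\infty$.
\end{proof}

A $j$-cell is covered by a bounded number of translates of $B_{1/R}$, where $R=(R_{i,j_i})_i$. Thus, if $\sA(\mu)$ is smaller than a suitable constant, every system in Lemma~\ref{LM:reduce} satisfies
\begin{equation}\label{EQ:cells}
 \mu(Q)\le S_j^{-q/p'},\qquad Q\in\cQ_j,\ j\in\cI.
\end{equation}

\section{Estimates for a single shape}\label{SEC:single}
The \emph{additive energy} of a finite set $A\subset\Z^n$, or of a finite family of $j$-cells, is
\[
 \En(A)=\#\{(z_1,z_2,z_3,z_4)\in A^4:z_1+z_2=z_3+z_4\}.
\]

\begin{lemma}\label{LM:single}
Let $2\le s<\infty$. If $\varphi$ is supported in $B_j$ and $\nu$ is a finite measure, then
\begin{align}
 \sum_{Q\in\cQ_j}\sup_Q|\widehat\varphi|^s&\lesssim|B_j|\,\|\varphi\|_{s'}^s,\label{EQ:PP}\\
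 \Big(\frac1{|B_j|}\int_{B_j}|\widehat\nu|^s\Big)^{1/s}
 &\lesssim\Big(\sum_{Q\in\cQ_j}|\nu|(Q)^{s'}\Big)^{1/s'}.\label{EQ:HY}
\end{align}
If $A\subset\cQ_j$ is finite and $\eta=\sum_{Q\in A}c_Q\delta_{\xi_Q}$ with $|c_Q|\le1$ and $\xi_Q\in Q$, then
\begin{equation}\label{EQ:energy}
 \frac1{|B_j|}\int_{B_j}|\widehat\eta|^4\lesssim\En(A).
\end{equation}
\end{lemma}
\begin{proof}
After dilating each block we may assume that all radii equal $1$. Then $\widehat\varphi=\widehat\varphi*\psi$ for a fixed Schwartz function $\psi$, so the left side of \eqref{EQ:PP} is $\lesssim\|\widehat\varphi\|_s^s$. Now apply the Hausdorff--Young inequality. Estimate \eqref{EQ:HY} follows by duality, because $\int\varphi\,\widehat\nu\,dx=\int\widehat\varphi\,d\nu$.

For \eqref{EQ:energy}, apply \eqref{EQ:HY} with $s=2$ to $\eta*\eta$. The sum of the cells labelled $z_1$ and $z_2$ lies in the cells labelled $z_1+z_2+e$, $e\in\{0,1\}^n$. Hence $\sum_Q|\eta*\eta|(Q)^2\lesssim\En(A)$.
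\end{proof}

\section{The Pitt inequality for \texorpdfstring{$q>p'$}{q>p'}}\label{SEC:open}
\begin{lemma}\label{LM:overlap}
Let $q\ge p'$, and suppose that \eqref{EQ:cells} holds for a lacunary system. If each $E_j$ is a union of at most $N$ cells from $\cQ_j$, then for $U_j\ge0$
\[
 \Big\|\sum_jU_jS_j^{1/p'}\chi_{E_j}\Big\|_{L^q(\mu)}
 \lesssim N^{1/q}\log^d(2N)\,\|U\|_{\ell^q}.
\]
\end{lemma}
\begin{proof}
Put $\mu_j=NS_j^{-q/p'}\ge\mu(E_j)$. If $|j-j'|_\infty=\delta$, then $S_{j\vee j'}\ge2^{(\delta-1)/2}S_{j\wedge j'}$. By \eqref{EQ:modular} and \eqref{EQ:cells},
\[
 \mu(E_j\cap E_{j'})\le N^2S_{j\vee j'}^{-q/p'}\le N2^{(1-\delta)/4}(\mu_j\mu_{j'})^{1/2}.
\]
Split the shapes into residue classes modulo $\lceil8\log_2(2N)\rceil$ in each coordinate. Within one class, $\mu(E_j\cap E_{j'})\le2^{-\delta/8}(\mu_j\mu_{j'})^{1/2}$.

Let $b=\lceil q\rceil\ge2$, and consider shapes $j^1,\dots,j^b$ of one class, with diameter $\delta$. Using the last bound for a farthest pair, we get
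\[
 \mu(E_{j^1}\cap\dots\cap E_{j^b})\le2^{-\delta/(4b)}\prod_{k=1}^b\mu_{j^k}^{1/b}.
\]
Since $q/b\le1$, the sum over one class satisfies
\begin{align*}
 \int\Big(\sum_jU_j\mu_j^{-1/q}\chi_{E_j}\Big)^qd\mu
 &\le\int\Big(\sum_jU_j^{q/b}\mu_j^{-1/b}\chi_{E_j}\Big)^bd\mu\\
 &\le\sum_{j^1,\dots,j^b}2^{-\delta/(4b)}\prod_kU_{j^k}^{q/b}\lesssim\sum_jU_j^q,
\end{align*}
by the arithmetic--geometric mean inequality. Finally, $S_j^{1/p'}=N^{1/q}\mu_j^{-1/q}$, and there are $O(\log^d(2N))$ classes.
\end{proof}

\begin{thm}\label{TH:open}
Let $1<p\le q<\infty$ and $q>p'$. For every monotone product weight $w$ and every nonnegative Borel measure $\mu$,
\[
 \sA(\mu)\lesssim\sC(\mu)\lesssim\sA(\mu),
\]
with constants depending only on $n,p,q$.
\end{thm}
\begin{proof}
By Lemma~\ref{LM:nec} and homogeneity, it suffices to prove \eqref{EQ:dual} under \eqref{EQ:cells}. The hypotheses imply $s:=\max\{2,p'\}<q$. Put
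\[
 c_j=\Big(\sum_{Q\in\cQ_j}\Big(\int_Q|g|\,d\mu\Big)^{s'}\Big)^{1/s'}.
\]
By Lemma~\ref{LM:reduce}, H\"older's inequality and \eqref{EQ:HY}, we must bound the $\ell^{p'}$ norm of $(S_j^{1/p'}c_j)_j$ for an arbitrary lacunary system. As $q'\le p'$, it is enough to bound its $\ell^{q'}$ norm.

Write $c_j=\int|g|h_j\,d\mu$, where $h_j\ge0$ is constant on $j$-cells and its values have $\ell^s$ norm at most $1$. Arranging these values in decreasing order gives
\[
 h_j\le\sum_{k\ge0}2^{-k/s}\chi_{E_{j,k}},
\]
where $E_{j,k}$ consists of at most $2^k$ cells. For $U\ge0$ with $\|U\|_{\ell^q}=1$, Lemma~\ref{LM:overlap} yields
\[
 \sum_jU_jS_j^{1/p'}c_j\lesssim\|g\|_{L^{q'}(\mu)}\sum_{k\ge0}2^{-k/s+k/q}(k+1)^d.
\]
The series converges because $s<q$.
\end{proof}

\section{Progressions and lattice points}\label{SEC:prog}
For $q=p'$ the last series diverges, and we need information on the additive structure of the cells. A \emph{proper progression of rank $r$} in $\Z^n$ is a set
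\[
 P=\phi(Z),\qquad Z=\{z\in\Z^r:|z_\alpha|\le N_\alpha,\ 1\le\alpha\le r\},
\]
where the $N_\alpha$ are positive integers, and $\phi:\R^r\to\R^n$ is linear, maps $\Z^r$ into $\Z^n$ and is injective on $Z$. Rank $0$ is allowed. We use three known results, for finite nonempty $A\subset\Z^n$ and $K\ge2$. Their constants are absolute.
\begin{enumerate}
\item[(BSG)] If $\En(A)\ge(\#A)^3/K$, then some $A'\subset A$ has $\#A'\ge K^{-C}\#A$ and $\#(A'+A')\le K^C\#A'$. This is the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV06}.
\item[(PR)] If $\#(A+A)\le K\#A$, then $\#(kA-lA)\le K^{k+l}\#A$ for the iterated sumsets. This is the Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{TV06}.
\item[(S)] If $\#(A+A)\le K\#A$, then $2A-2A$ contains a proper progression of rank at most $C\log^6K$ and size at least $\exp(-C\log^7K)\#A$. This is \cite[Theorem 1.1]{San12} in a torsion-free group.
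\end{enumerate}

\begin{lemma}\label{LM:structure}
If $\En(A)\ge(\#A)^3/K$, then there are a proper progression $P$ of rank $r\lesssim\log^6K$, a point $z_0\in\Z^n$ and a number $M\le\exp(C\log^7K)$ such that
\[
 \#P\le M\#A,\qquad\#\big(A\cap(z_0+P)\big)\ge\#A/M.
\]
\end{lemma}
\begin{proof}
Take $A'$ from (BSG) and $P\subset2A'-2A'$ from (S). By (PR), $\#P\le\#(A'+P)\le K^C\#A'$. Since $P=-P$,
\[
 \sum_{z\in A'+P}\#\big(A'\cap(z+P)\big)=\#A'\,\#P.
\]
So one term of this sum is at least $K^{-C}\#P$.
\end{proof}

We also need two standard lattice point bounds.

\begin{lemma}\label{LM:lattice}
Let $\Gamma$ be a full lattice in a $k$-dimensional Euclidean space $V$, and let $D\subset V$ be a symmetric convex body. Then
\[
 \#(D\cap\Gamma)\ge2^{-k}\vol(D)/\det\Gamma.
\]
If $D\cap\Gamma$ spans $V$, then also $\#(D\cap\Gamma)\le(k+1)^k\vol(D)/\det\Gamma$.
\end{lemma}
\begin{proof}
By averaging, some translate of $D/2$ contains at least $\vol(D/2)/\det\Gamma$ lattice points. Their differences from one of them lie in $D$.

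For the upper bound, take $k$ independent vectors of $D\cap\Gamma$. The parallelepiped they generate lies in $kD$ and contains a fundamental domain of $\Gamma$. The translates of this domain by $D\cap\Gamma$ are disjoint and lie in $(k+1)D$.
\end{proof}

A \emph{chain} is a sequence of distinct shapes $m^1\le m^2\le\cdots$. The next lemma is the only place where admissibility is used.

\begin{lemma}\label{LM:chain}
Fix an admissible system, a shape $j$, positive integers $N_1,\dots,N_r$ and a linear map $\phi=(\phi_1,\dots,\phi_d):\R^r\to\R^n$. For shapes $m\le j$ put
\[
 Z_m=\big\{z\in\Z^r:\ |z_\alpha|\le2N_\alpha,\ \ |\phi_i(z)|_\infty\le R_{i,j_i}/R_{i,m_i}\ \text{ for all }\alpha,i\big\}.
\]
Let $M\ge2$, and suppose that $S_m\#Z_m\le MS_j$ for all $m\le j$. Then every chain of shapes $m\le j$ satisfying $S_m\#Z_m\ge S_j/M$ has length
\[
 \lesssim(r+1)\big(\log M+(r+1)^2\big).
\]
\end{lemma}
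\begin{proof}
\emph{Step 1: from lattice points to determinants.}
The sets $Z_m$ decrease along the chain, so their linear spans take at most $r+1$ values. It suffices to show that a subchain with a fixed span $V$ has length $O(X)$, where $X=C(\log M+(r+1)^2)$.

Let $D_m\subset V$ be the convex body given by the inequalities defining $Z_m$, and let $\Gamma=V\cap\Z^r$. Consider on $V$ the quadratic forms
\[
 T_0(z)=\sum_\alpha\frac{z_\alpha^2}{4N_\alpha^2},\qquad
 T_i(z)=\frac{|\phi_i(z)|^2}{R_{i,j_i}^2},
\]
and put
\[
 G(y)=\tfrac12\log_2\det\Big(T_0+\sum_{i=1}^d4^{y_i}T_i\Big),\qquad y(m)=(\log_2R_{i,m_i})_i.
\]
If $V=\{0\}$, all volumes and determinants are taken to be $1$. The body $D_m$ contains the ellipsoid $\{T_0+\sum_iR_{i,m_i}^2T_i\le1\}$ and lies in its dilate by $\sqrt{r+n}$. Therefore, for a number $c_V$ independent of $m$,
\[
 \log_2\big(\vol(D_m)/\det\Gamma\big)=c_V-G(y(m))+O\big((r+1)^2\big).
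\]
Define $\Phi(m)=c_V-G(y(m))+\log_2(S_m/S_j)$. The lower bound in Lemma~\ref{LM:lattice} applies to every $m\le j$, and the upper bound applies on the subchain. Hence
\begin{equation}\label{EQ:Phi}
 \Phi(m)\le X\ \text{ for all }m\le j,\qquad |\Phi(m)|\le X\ \text{ on the subchain}.
\end{equation}

The form $T_i$ is a sum of $n_i$ squares. By the Cauchy--Binet formula, the determinant is a polynomial in the variables $4^{y_i}$ with nonnegative coefficients and degree at most $n_i$ in the $i$th variable. Thus
\begin{equation}\label{EQ:tropical}
 G(y)=\max_e(\gamma_e+e\cdot y)+O(1),
\end{equation}
where $\gamma_e\in\R$ and $e$ runs over a set of integer vectors with $0\le e_i\le n_i$.

\emph{Step 2: lacunary systems with $n=1$.}
By \eqref{EQ:tropical}, each $\Phi(m)$ is within $O(1)$ of one of two sequences, $c+\log_2S_m$ and $c'-\log_2(R_{1,m}/S_m)$. Both are monotone and change by at least $1$ in two steps. So $|\Phi(m)|\le X$ holds for only $O(X)$ shapes.

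\emph{Step 3: power systems.}
Here $y(m)=m$ and $\Phi(m)=c+a\cdot m-G(m)$. Put
\[
 \widetilde G(y_0,\dots,y_d)=\tfrac12\log_2\det T,\qquad T=\sum_{i=0}^d4^{y_i}T_i.
\]
For $i\ne k$, the derivative $\partial_i\partial_k\widetilde G$ is a negative multiple of $\operatorname{tr}(T^{-1}T_iT^{-1}T_k)\ge0$. Hence $\widetilde G(u\wedge v)+\widetilde G(u\vee v)\le\widetilde G(u)+\widetilde G(v)$. Also $\widetilde G(u+t\one)=\widetilde G(u)+t\dim V$.

Let $m\le m'$ be the ends of the subchain, and let $t\ge0$ be an integer. Taking $u=(t,m+t\one)$ and $v=(0,m')$ gives
\[
 G(m(t))+G(\overline m(t))\le G(m)+G(m'),
\]
where $m(t)=(m+t\one)\wedge m'$ and $\overline m(t)=m\vee(m'-t\one)$. (This is the translation submodularity of \cite{Mur03}.) Both shapes lie between $m$ and $m'$, and their sum is $m+m'$. By \eqref{EQ:Phi},
\[
 X\ge\Phi(m(t))\ge\Phi(m)+\Phi(m')-\Phi(\overline m(t))\ge-3X.
\]

The range $0\le t\le|m'-m|_\infty$ splits into at most $d$ intervals, on each of which $m(t)$ moves with unit speed in the coordinates of a fixed nonempty set $I$. On such an interval, \eqref{EQ:tropical} shows that $\Phi(m(t))$ is within $O(1)$ of the minimum of boundedly many affine functions of $t$. Their slopes $\sum_{i\in I}(a_i-e_i)$ are bounded away from zero by \eqref{EQ:nonres-a}. Each of these functions is therefore $O(X)$ for only $O(X)$ integers $t$. Thus $|m'-m|_\infty\lesssim X$, and the subchain has at most $d|m'-m|_\infty+1$ elements.
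\end{proof}

\section{The large spectrum}\label{SEC:spec}
\subsection{Counting structured shapes}
The next proposition says that a typical point belongs to few sets that are both additively structured and nearly extremal for the rectangle condition.

\begin{prop}\label{PROP:count}
Fix an admissible system and a probability measure $\rho$ with $\rho(Q)\le1/S_j$ for all $j\in\cI$ and $Q\in\cQ_j$. Let $K\ge2$ and $J\subseteq\cI$. For $j\in J$, let $\cF_j\subset\cQ_j$ be a family with union $E_j$ such that
\begin{enumerate}[label=$(\roman*)$]
\item $\rho(E_j)\ge1/K$;
\item $\rho(Q)\ge1/(KS_j)$ for every $Q\in\cF_j$;
\item $\En(A)\ge(\#A)^4/(KS_j)$ for every $A\subseteq\cF_j$.
\end{enumerate}
Then $\sum_{j\in J}\rho(E_j)\lesssim\log^CK$.
\end{prop}
\begin{proof}
Denote the sum by $\Sigma$. We may assume that $K$ is large and $\Sigma\ge2$. It suffices to treat $\Sigma\le K$. Indeed, if $\Sigma>K$, delete shapes until $K-1\le\Sigma\le K$; the result for this subfamily is contradictory for large $K$. By $(i)$, we now have $\#J\le K\Sigma\le K^2$.

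Call an $m$-cell \emph{heavy} if its measure is at least $K^{-10}/S_m$. There are at most $K^{10}S_m$ heavy $m$-cells.

\emph{Step 1: meets of shapes.}
Let $j,j'\in J$, $m=j\wedge j'$ and $Q\in\cQ_m$. By $(ii)$, the cell $Q$ contains at most $KS_j\rho(Q)$ members of $\cF_j$ and at most $KS_{j'}\rho(Q)$ members of $\cF_{j'}$. Two such members meet in a set of measure at most $1/S_{j\vee j'}$. By \eqref{EQ:modular},
\[
 \rho(E_j\cap E_{j'}\cap Q)\le K^2S_m\rho(Q)^2.
\]
If $Q$ is not heavy, this is at most $K^{-8}\rho(Q)$. Sum over such $Q$ and over all pairs $j,j'$. Outside a set of measure at most $K^{-4}$, every point has the following property: whenever it lies in $E_j\cap E_{j'}$, its $(j\wedge j')$-cell is heavy.

\emph{Step 2: long chains of heavy cells.}
Let $J(\xi)=\{j\in J:\xi\in E_j\}$. Since $\int\#J(\xi)\,d\rho=\Sigma$, the set where $\#J(\xi)\ge\Sigma/2$ has measure at least $\Sigma/(2\#J)\ge1/(2K)$. Removing the exceptional set of Step 1 leaves measure at least $1/(4K)$.

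Fix a remaining point $\xi$. Some coordinate takes at least $(\Sigma/2)^{1/d}$ values on $J(\xi)$. Choose one shape for each value, and order the chosen shapes by that coordinate. By the Erd\H os--Szekeres theorem, a sequence of length $N$ has a monotone subsequence of length at least $\sqrt N$. Applying this to the other coordinates, we find
\[
 j^1,\dots,j^\ell\in J(\xi),\qquad \ell=\big\lceil(\Sigma/2)^{1/(d2^{d-1})}\big\rceil,
\]
strictly increasing in one coordinate and monotone in all of them. The shapes $j^k\wedge j^\ell$, $1\le k\le\ell$, form a chain, and the cells of these shapes containing $\xi$ are heavy.

For $j\in J$ put $\mathcal M_j=\{j'\wedge j:j'\in J\}$. Let $A_j$ consist of those $Q\in\cF_j$ that lie in heavy $m$-cells for all $m$ in some chain of length $\ell$ in $\mathcal M_j$. Every remaining point lies in a member of some $A_j$. So we can fix $j$ such that the union of $A=A_j$ has measure at least $1/(4K^3)$. Then $(ii)$ and $(iii)$ give
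\[
 \frac{S_j}{4K^3}\le\#A\le KS_j,\qquad \En(A)\ge\frac{(\#A)^3}{4K^4}.
\]

\emph{Step 3: comparison with a progression.}
Regard $A$ as a subset of $\Z^n$ and apply Lemma~\ref{LM:structure}. Below, $M$ denotes a quantity at most $\exp(C\log^7K)$ that may change from line to line. We obtain $P=\phi(Z)$ of rank $r\lesssim\log^6K$ and a set $A'=A\cap(z_0+P)$ with
\[
 \#P\le MS_j,\qquad\#A'\ge S_j/M.
\]
For $b\in A'$, let $\tilde b\in Z$ be defined by $b=z_0+\phi(\tilde b)$. For $m\le j$, the $m$-cells correspond to boxes in $\Z^n$ with side $L_i=R_{i,j_i}/R_{i,m_i}$ in the $i$th block. Define $Z_m$ as in Lemma~\ref{LM:chain}.

By $(ii)$, the union of $A'$ has measure at least $1/M$. It therefore meets at least $S_m/M$ of the $m$-cells. Keep a proportion $4^{-n}$ of these whose labels are congruent modulo $4$, and pick one $b\in A'$ in each. Two of the chosen points differ by more than $2L_i$ in some coordinate of some block $i$. Hence the sets $\tilde b+Z_m$ are disjoint. They lie in $\{z\in\Z^r:|z_\alpha|\le3N_\alpha\}$, which has at most $3^r\#P$ elements. Thus
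\begin{equation}\label{EQ:upper}
 S_m\#Z_m\le MS_j\qquad\text{for all }m\le j.
\end{equation}

If $b,b'\in A'$ lie in the same $m$-cell, then $\tilde b-\tilde b'\in Z_m$. So at most $K^{10}S_m\#Z_m$ elements of $A'$ lie in heavy $m$-cells. Call $m\in\mathcal M_j$ \emph{poor} if $K^{10}S_m\#Z_m<K^{-2}\#A'$. Since $\#\mathcal M_j\le K^2$, some element of $A'$ lies in no heavy cell of a poor shape. Its chain of length $\ell$ then contains no poor shape, and so
\[
 S_m\#Z_m\ge K^{-12}\#A'\ge S_j/M
\]
along this chain. By \eqref{EQ:upper} and Lemma~\ref{LM:chain}, $\ell\lesssim\log^{18}K$. The definition of $\ell$ now gives the assertion.
\end{proof}

\subsection{The main estimate}
\begin{thm}\label{TH:spec}
Let $\sigma$ be either a positive, even, locally integrable function on $\R$ that is non-increasing in $|x|$, or the function $\prod_i|x_i|^{a_i-n_i}$ with $0<a_i<n_i$ satisfying \eqref{EQ:nonres-a}. Let $\nu\ne0$ be a finite complex measure such that
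\[
 |\nu|(\xi+B_{1/R})\,\sigma(B_R)\le1\qquad\text{for all }\xi\text{ and }R.
\]
Then, for $0<\epsilon<1$,
\begin{equation}\label{EQ:spec}
 \sigma\big(\{x:|\widehat\nu(x)|>\epsilon\|\nu\|\}\big)
 \lesssim\frac{\log^C(2/\epsilon)}{\epsilon^2\|\nu\|}.
\end{equation}
In the first case the constants are absolute.
\end{thm}
\begin{proof}
By Lemma~\ref{LM:reduce}, we may replace $\sigma$ by $\sum_jS_j|B_j|^{-1}\chi_{B_j}$ for an admissible system with $|\nu|(Q)\le C_0/S_j$ on $j$-cells. Divide $\nu$ by $\|\nu\|$ and multiply the numbers $S_{1,k}$ by $\|\nu\|/C_0$. The system remains admissible, and $\rho=|\nu|$ is now a probability measure with $\rho(Q)\le1/S_j$. Put
\[
 \Lambda_j=\{x\in B_j:|\widehat\nu(x)|>\epsilon\},\qquad
 t_j=S_j\frac{|\Lambda_j|}{|B_j|},\qquad L=\log_2\frac4\epsilon.
\]
We must prove that $\sum_jt_j\lesssim\epsilon^{-2}L^C$. Only shapes with $t_j>0$ are considered.

\emph{Step 1: choice of cells.}
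Let $\varphi_j=|\Lambda_j|^{-1}\chi_{\Lambda_j}\overline{\widehat\nu}/|\widehat\nu|$. Then $|\widehat\varphi_j|\le1$ and $\int|\widehat\varphi_j|\,d\rho\ge\int\varphi_j\widehat\nu\,dx\ge\epsilon$. By \eqref{EQ:PP},
\[
 \sum_{Q\in\cQ_j}\sup_Q|\widehat\varphi_j|^2\lesssim S_j/t_j.
\]
The cells on which $|\widehat\varphi_j|\le\epsilon/2$ contribute at most $\epsilon/2$ to $\int|\widehat\varphi_j|\,d\rho$. Sort the others into at most $L$ classes according to $\sup_Q|\widehat\varphi_j|\in(\lambda/2,\lambda]$, where $\lambda\in(\epsilon/2,1]$ is a power of $2$. For some $\lambda$, the union $F_j$ of the corresponding class satisfies $\lambda\rho(F_j)\ge\epsilon/(2L)$. This class has $N\lesssim S_j/(t_j\lambda^2)$ cells.

Let $\cF_j$ consist of those cells of the class with $\rho(Q)\ge\rho(F_j)/(2N)$, and let $E_j$ be their union. Then $\rho(E_j)\ge\rho(F_j)/2$, and
\begin{equation}\label{EQ:i-ii}
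 \rho(E_j)\ge\frac\epsilon{4L\lambda}\ge\frac\epsilon{4L},\qquad
 \rho(Q)\gtrsim\frac{\epsilon^2t_j}{LS_j}\quad(Q\in\cF_j).
\end{equation}
Moreover $\rho(E_j)\le N/S_j\lesssim1/(t_j\lambda^2)$, whence
\begin{equation}\label{EQ:t}
 t_j\lesssim\frac1{\lambda^2\rho(E_j)}\lesssim\frac{L^2}{\epsilon^2}\,\rho(E_j).
\end{equation}

\emph{Step 2: additive energy.}
We use the standard argument showing that subsets of a large spectrum have large energy; see \cite{Shk08}. Let $A\subseteq\cF_j$. For $Q\in A$ choose $\xi_Q\in Q$ and $|c_Q|=1$ with $c_Q\widehat\varphi_j(\xi_Q)>\epsilon/4$, and put $\eta=\sum_{Q\in A}c_Q\delta_{\xi_Q}$. By H\"older's inequality and \eqref{EQ:energy},
\[
 \frac\epsilon4\#A\le\int\varphi_j\widehat\eta\,dx
 \le\Big(\frac1{|\Lambda_j|}\int_{B_j}|\widehat\eta|^4\Big)^{1/4}
 \lesssim\Big(\frac{S_j\En(A)}{t_j}\Big)^{1/4}.
\]
Thus $\En(A)\gtrsim\epsilon^4t_j(\#A)^4/S_j$.

\emph{Step 3: summation.}
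For $k\ge0$ let $J_k=\{j:t_j\ge2^{-k}\}$. By \eqref{EQ:i-ii} and Step 2, Proposition~\ref{PROP:count} applies to $J_k$ with $K=C2^k\epsilon^{-4}$. It gives $\sum_{j\in J_k}\rho(E_j)\lesssim(k+L)^C$. For $k=0$, we use \eqref{EQ:t} to obtain $\sum_{j\in J_0}t_j\lesssim\epsilon^{-2}L^{C+2}$. For $k\ge1$, the first bound in \eqref{EQ:i-ii} gives
\[
 \sum_{j\in J_k\setminus J_{k-1}}t_j\le2^{1-k}\#J_k\lesssim2^{-k}\epsilon^{-1}L(k+L)^C.
\]
Summing over $k$ completes the proof.
\end{proof}

\section{The Pitt inequality on the Hausdorff--Young line}\label{SEC:line}
\begin{thm}\label{TH:line}
Let $1<p<2$ and $q=p'$. Suppose that either $n=1$ and $w$ is a monotone product weight, or $w=w_{\vec\beta}$ with $0<\beta_i<n_i/p'$ satisfying \eqref{EQ:nonres}. Then, for every nonnegative Borel measure $\mu$,
\[
 \sA(\mu)\lesssim\sC(\mu)\lesssim\sA(\mu).
\]
In the first case the constants depend only on $p$.
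\end{thm}
\begin{proof}
By Lemma~\ref{LM:nec} and homogeneity, it suffices to prove \eqref{EQ:dual} when $\sA(\mu)\le1$. As $q=p'$, this means $\mu(\xi+B_{1/R})\sigma(B_R)\le1$ for all $\xi,R$. For power weights, $\sigma=\prod_i|x_i|^{a_i-n_i}$ with $a_i=n_i-p'\beta_i$, and \eqref{EQ:nonres} is the same as \eqref{EQ:nonres-a}.

Theorem~\ref{TH:spec} therefore applies to $\nu=\chi_E\mu$ whenever $0<\mu(E)<\infty$. For every $s>2$ and $t>0$ it gives
\[
 \sigma\big(\{|\widehat{\chi_E\mu}|>t\}\big)\le C_st^{-s}\mu(E)^{s-1},
\]
the set on the left being empty if $t\ge\mu(E)$. So the linear operator $g\mapsto\widehat{g\mu}$ is of restricted weak type $(s',s)$, with respect to $\mu$ and $\sigma\,dx$, for every $s>2$.

By the Stein--Weiss theorem \cite[Chapter 4, Section 5]{BS88}, restricted weak types $(s_0',s_0)$ and $(s_1',s_1)$, with $2<s_0<s_1<\infty$, imply strong type $(s',s)$ for $s_0<s<s_1$. Choosing $s_0<q<s_1$ gives \eqref{EQ:dual}.
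\end{proof}

\begin{cor}[Arbitrary spatial weight]\label{COR:dual}
Let $1<p\le q<\infty$, and let $v:\R^n\to(0,\infty)$ be measurable. Let $u(\xi)=\prod_iu_i(|\xi_i|)$ have positive non-increasing factors, with $u^q$ locally integrable. Assume one of the following:
\begin{enumerate}[label=$(\roman*)$]
\item $q<p'$;
\item $q=p'>2$ and $n=1$;
\item $q=p'>2$ and $u=w_{\vec\alpha}$, where $-n_i/q<\alpha_i<0$ and $q\sum_{i\in I}\alpha_i\notin\Z$ for all nonempty $I$.
\end{enumerate}
Then $\|u\widehat f\|_q\le C\|vf\|_p$ holds for some $C$ and all $f\in L^1$ if and only if
\[
 \sup_{R,x}\Big(\int_{B_{1/R}}u^q\Big)^{1/q}\Big(\int_{x+B_R}v^{-p'}\Big)^{1/p'}<\infty.
\]
\end{cor}
\begin{proof}
Since $\int\widehat fh=\int f\widehat h$, the inequality is equivalent to $\|\widehat h/v\|_{p'}\le C\|h/u\|_{q'}$ for $h\in L^1$. Apply Theorem~\ref{TH:open} or \ref{TH:line} with exponents $(q',p')$, weight $1/u$ and measure $v^{-p'}dx$.
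\end{proof}

\section{One-dimensional specialization and examples}\label{SEC:examples}
\begin{cor}[Weights on the line]\label{COR:1d}
Let $1<p\le q<\infty$ with $(p,q)\ne(2,2)$. Let $u,v$ be positive measurable functions on $\R$, with $u^q$ and $v^{-p'}$ locally integrable. Assume one of the following:
\begin{enumerate}[label=$(\roman*)$]
\item $q\ge p'$, and $v$ is even and non-decreasing in $|x|$;
\item $q\le p'$, and $u$ is even and non-increasing in $|\xi|$.
\end{enumerate}
Then $\|u\widehat f\|_q\le C\|vf\|_p$ holds for some $C$ and all $f\in L^1$ if and only if
\[
 \sup_{|I||J|=1}\Big(\int_Iu^q\Big)^{1/q}\Big(\int_Jv^{-p'}\Big)^{1/p'}<\infty,
\]
the supremum being over pairs of intervals.
\end{cor}
\begin{proof}
For the monotone weight, the integral over an interval of given length is largest when the interval is centred at $0$. Changing a length by a fixed factor affects the supremum only by a constant. Now use Theorems~\ref{TH:open} and \ref{TH:line} in case $(i)$, and Corollary~\ref{COR:dual} in case $(ii)$.
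\end{proof}

\begin{ex}[A periodic weight]
Let $p\le q$, $q\ge p'$, $q>2$, $0<\gamma<1/q$ and $\beta\ge0$. By Corollary~\ref{COR:1d},
\[
 \big\||\sin\xi|^{-\gamma}\widehat f\big\|_q\lesssim\big\|(1+|x|)^\beta f\big\|_p
 \quad\Longleftrightarrow\quad\beta\ge\gamma+\frac1{p'}-\frac1q.
\]
Indeed, the largest integral of $|\sin\xi|^{-\gamma q}$ over an interval of length $\delta$ is comparable to $\max\{\delta,\delta^{1-\gamma q}\}$. The decreasing rearrangement of this weight is identically infinite, so rearrangement criteria do not apply to it.
\end{ex}

\begin{cor}[Frostman measures]\label{COR:frostman}
Let $0<a<n$ be a non-integer, and suppose that $\mu(B(\xi,\delta))\le\delta^a$ for all balls in $\R^n$. Then, for $1<p<2$ and $g\in L^1(\mu)\cap L^p(\mu)$,
\begin{equation}\label{EQ:frostman}
 \int_{\R^n}|\widehat{g\mu}(x)|^{p'}\frac{dx}{|x|^{n-a}}\lesssim\|g\|_{L^p(\mu)}^{p'}.
\end{equation}
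If $E,F\subset\R^n$ are compact sets of positive $a$-dimensional Hausdorff measure, then $E+F$ carries a probability measure of finite $a$-energy. In particular, the $a$-dimensional Hausdorff measure of $E+F$ is not $\sigma$-finite.
\end{cor}
\begin{proof}
Inequality \eqref{EQ:frostman} is Theorem~\ref{TH:line} for $d=1$, in the form \eqref{EQ:dual}. By Frostman's lemma, $E$ and $F$ carry probability measures $\mu_1,\mu_2$ with $\mu_k(B(\xi,\delta))\lesssim\delta^a$. The $a$-energy of $\mu_1*\mu_2$ is a constant multiple of $\int|\widehat\mu_1|^2|\widehat\mu_2|^2|x|^{a-n}dx$. It is finite by the Cauchy--Schwarz inequality and \eqref{EQ:frostman} with $p'=4$ and $g=1$. A measure of finite $a$-energy vanishes on every set of finite $a$-dimensional Hausdorff measure. For these facts on energies, see \cite[Chapters 8 and 12]{Mat95}.
\end{proof}

\section{Sharpness and comparison with polar conditions}\label{SEC:sharp}
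\begin{prop}[Optimal range]\label{PROP:sharp}
Let $1<p\le q<\infty$ and $w=w_{\vec\beta}$ with $0<\beta_i<n_i/p'$. In each of the following cases there is a measure with $\sA(\mu)<\infty$ and $\sC(\mu)=\infty$:
\begin{enumerate}[label=$(\roman*)$]
\item $q<p'$;
\item $p=q=2$;
\item $q=p'$ and \eqref{EQ:nonres} fails.
\end{enumerate}
\end{prop}
\begin{proof}
Put $a_i=q(n_i/p'-\beta_i)$. In all three cases $0<a_i<n_i$, and \eqref{EQ:rect} says that $\mu(\xi+B_\delta)\lesssim\prod_i\delta_i^{a_i}$. It suffices to find compactly supported probability measures $\mu_k$ that satisfy this bound uniformly, with $\int|\widehat\mu_k|^{p'}\sigma$ unbounded or infinite. Indeed, \eqref{EQ:dual} with $g=1$ then shows that $\sC(\mu_k)$ is unbounded, and we take $\mu=\sum_kk^{-2}\mu_k$ along a sparse subsequence. We may work in any subset of the blocks, using normalized Lebesgue measure on the unit ball in each of the others.

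$(i)$ Work in one block and omit its index. Let $N$ be a large integer and $R=N^{n/a}$. Convolve the uniform probability on $\{0,1/N,\dots,(N-1)/N\}^n$ with normalized Lebesgue measure on $B(0,1/R)$. A ball of radius $\delta\le1/R$ has measure $\lesssim R^{-a}(\delta R)^n\le\delta^a$. A larger ball has measure $\lesssim\min\{1,R^{-a}+\delta^n\}\lesssim\delta^a$. For a small $c>0$, the transform has modulus at least $1/2$ on
\[
 \{x:|x|\le cR,\ \operatorname{dist}(x,2\pi N\Z^n)\le c\}.
\]
This set has volume $\gtrsim(R/N)^n=R^{n-a}$, and $\sigma\gtrsim R^{ap'/q-n}$ on it. So the integral is $\gtrsim R^{a(p'/q-1)}$, which tends to infinity.

$(ii)$ In one block, take the product of $n$ self-similar Cantor measures of dimension $a/n$. Then $\mu(B(\xi,\delta))$ is comparable to $\delta^a$ for $\xi\in\operatorname{supp}\mu$ and $\delta\le1$. Hence the $a$-energy of $\mu$, a multiple of $\int|\widehat\mu|^2|x|^{a-n}dx$, is infinite.

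$(iii)$ Choose $I\ne\emptyset$ such that $k=\sum_{i\in I}a_i$ is an integer, and put $N=\sum_{i\in I}n_i$. Then $0<k<N$. Let $V\subset\R^N$ be a $k$-dimensional subspace that projects injectively onto every $k$-dimensional coordinate subspace. Let $\mu$ be normalized Lebesgue measure on the unit ball of $V$.

Assign to each of the $N$ scalar coordinates the radius $\delta_i$ of its block. Then $\mu(\xi+B_\delta)$ is bounded by a constant times the product of the $k$ smallest of these $N$ radii. This product is at most $\prod_{i\in I}(\delta_i^{a_i/n_i})^{n_i}$, because the $N$ exponents $a_i/n_i$ lie in $[0,1]$ and have sum $k$. So $\mu$ satisfies the rectangle condition. On the other hand, $|\widehat\mu|\ge1/2$ within a fixed distance of $V^\perp$, and $\sigma(x)\ge|x|^{k-N}$. As $\dim V^\perp=N-k$, the integral $\int|\widehat\mu|^{p'}\sigma$ diverges.
\end{proof}

\begin{rem}[The Walsh transform]
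The endpoint depends on the arithmetic of $\R^n$. On the Cantor group $\{0,1\}^{\mathbb N}$, let $\mu$ be the Haar measure of the subgroup in which every second digit vanishes. It satisfies the Frostman condition with exponent $1/2$. Its Walsh transform is the indicator of a set having about $2^{k/2}$ elements below $2^k$. Thus $\sum_{x\ge1}|\widehat\mu(x)|^sx^{-1/2}=\infty$ for every $s$, and the analogue of Theorem~\ref{TH:line} is false.
\end{rem}

\begin{rem}[Relation to the polar condition]\label{REM:polar}
Let $D$ be any symmetric convex body, with polar body $D^\circ$. The test function $\sigma\chi_De^{-ix\cdot\xi}$ gives the necessary condition
\[
 \sup_{D,\xi}\mu(\xi+D^\circ)^{1/q}\sigma(D)^{1/p'}<\infty,
\]
which is of the type considered in \cite{DGT17}. Theorems~\ref{TH:open} and \ref{TH:line} show that, under their hypotheses, it is also sufficient and need only be tested on the rectangles $B_R$. The measure in Proposition~\ref{PROP:sharp}$(iii)$ violates it, with $D$ a long neighbourhood of $V^\perp$. Whether the full polar condition is sufficient when $q=p'>2$ and \eqref{EQ:nonres} fails is not decided here.
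\end{rem}

\end{document}
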